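\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Spc}{\mathrm{Spin^c}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On unknotting crossings in alternating 3-braids]{On unknotting crossings in alternating 3-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Greene's theorem that an alternating 3-braid knot with unknotting number one can be unknotted by one crossing change in each of its alternating diagrams. The rational genus bound of Ni and Wu limits the $\ell^1$ norm of a certain electrical current on a checkerboard graph. This forces the current to enter and leave at the two ends of an edge, and that edge is the desired crossing. The proof uses neither Donaldson's theorem nor changemaker lattices.
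\end{abstract}

\maketitle

\section{Introduction.}

The unknotting number $u(K)$ of a knot $K \subset S^3$ counts the fewest crossing changes that turn $K$ into the unknot. Since all diagrams are allowed, a given diagram of a knot with $u(K)=1$ need not contain an \emph{unknotting crossing}, that is, one whose change produces the unknot. Kohn conjectured that some minimal diagram does \cite{Kohn}. The first cases to be settled included two-bridge knots \cite{KM,Kohn} and alternating large algebraic knots \cite{GLu}.

By an \emph{alternating 3-braid knot} we mean, as in \cite{Greene}, a knot which is the closure of a word in the letters $\sigma_1^{-1},\sigma_2 \in B_3$. Our purpose is to give a simpler proof of the following result of Greene \cite[Theorem 1.3]{Greene}.

\begin{thm}\label{t: main}
Let $K$ be an alternating 3-braid knot with $u(K)=1$. Then every alternating diagram of $K$ has an unknotting crossing.
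\end{thm}

\noindent The remaining alternating knots of braid index three are covered by Remark \ref{r: index}.

Greene uses Donaldson's theorem to embed the Goeritz lattice of $K$ in a diagonal lattice. From a symmetry of the correction terms \cite{OSunknotting} he deduces that the embedding obeys a changemaker condition. He then treats signatures $2$ and $0$ separately, the latter by an inductive classification of embedding matrices. McCoy extended the theorem to all alternating knots \cite{McCoy,McCoyThesis}. He starts from the same changemaker obstruction, compares changemaker lattices with graph lattices to find a \emph{marked crossing}, and shows by induction that it unknots. The shortest route to Theorem \ref{t: main} that we can extract from the literature splices these works: it proves Greene's obstruction, then the existence of McCoy's marked crossing, and finishes with \cite[Proposition 2.2]{Greene}. The proof below needs no lattice embedding at all, and it involves no induction and no division by signature.

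\subsection{Methodology.}
We keep Greene's plan of first finding a crossing whose change gives determinant one, and then using the braid to recognize the unknot. We also share his starting point, the Montesinos trick and the Ozsv\'ath--Szab\'o formula for the correction terms, and his use of flypes to pass between diagrams. What is new is the way the crossing is found.

Write $\det(K)=2k+1$ and $\rho=k/(2k+1)<1/2$. The branched double cover $\Sigma(K)$ is a half-integer surgery, and the core of the surgery determines a coset of the Goeritz lattice in its dual. Let $x$ be a shortest vector in this coset. It is an electrical current on a checkerboard graph, with integer sources and sinks. For the right choice of graph we prove that
\[
|x|^2\equiv\rho \pmod 1 \qquad\text{and}\qquad |x|^2 \;<\; \|x\|_1-|x|^2 \;\le\; 1+\rho .
\]
The congruence comes from the linking form, the first inequality from the minimality of $x$, and the second from the correction terms. Together they give $|x|^2=\rho$ and $\|x\|_1<2$. So small a current has one source and one sink, and they are adjacent. Changing the crossing between them multiplies the determinant by $1-2\rho=1/\det(K)$.

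In place of Donaldson's theorem and the symmetry theorem, we quote two general genus bounds, Theorems \ref{t: slope} and \ref{t: NW}. Neither concerns diagrams or lattices. The idea of exploiting the small rational genus of the core of a surgery comes from work of Rasmussen \cite{Ras} and Hedden \cite{Hedden} on lens spaces. The description of short characteristic vectors by orientations of a graph, used in Lemma \ref{l: lower}, appears in \cite{GreeneMut}.

\subsection{Organization.}
Section \ref{s: background} contains elementary facts about 3-braids and checkerboard graphs. Section \ref{s: HF} states the results we quote about branched covers and surgeries, and proves the congruence and the second inequality. Section \ref{s: criterion} proves the first inequality and locates the crossing. Section \ref{s: proof} deduces Theorem \ref{t: main}, and Section \ref{s: conc} comments on the scope of the method.

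\section{3-braids and the cut lattice.}\label{s: background}

\subsection{3-braids of determinant one.}
The following fact is classical in substance; compare \cite{M3braid}.

\begin{lem}\label{l: det one}
If $\beta\in B_3$ has exponent sum at most $4$ in absolute value, and its closure is a knot of determinant one, then that knot is trivial.
\end{lem}

\begin{proof}
The reduced Burau representation at $t=-1$ is the surjection
\[
\varphi: B_3\to \SL_2(\Z),\qquad
\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
Its kernel is generated by the central element $(\sigma_1\sigma_2)^6$ \cite[Appendix A]{KT}. Put $A=\varphi(\beta)$. The closure of $\beta$ has determinant $|\det(I-A)|=|2-\tr A|$ \cite[Theorem 3.11]{Birman}, so $\tr A$ is $3$ or $1$.

The matrix $A$ is determined by its trace and the binary quadratic form $v\mapsto\det(v,Av)$, and conjugating $A$ amounts to a change of variables in the form. The discriminant is $(\tr A)^2-4$, which is $5$ or $-3$. Up to the action of $\SL_2(\Z)$, there is one integral form of discriminant $5$, and there are two of discriminant $-3$, each the negative of the other. Hence $A$ is conjugate to $\varphi(\beta_0)$, where $\beta_0$ is $\sigma_1^{-1}\sigma_2$ or $(\sigma_1\sigma_2)^{\pm1}$. Thus $\beta$ is conjugate to $\beta_0(\sigma_1\sigma_2)^{6j}$ for some $j\in\Z$. Exponent sums give $|12j|\le 6$, so $j=0$. Each $\beta_0$ closes to the unknot.
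\end{proof}

\subsection{The cut lattice.}\label{ss: cut}
A knot diagram has two \emph{checkerboard graphs}. Each has a vertex for every region of one color and an edge for every crossing. Both are connected, and the diagram is \emph{reduced} when they have no loops or bridges.

Let $\Gamma=(V,E)$ be a checkerboard graph of a reduced alternating diagram of $K$, and direct its edges arbitrarily. Give $\R^V$ and $\R^E$ their standard inner products. For $x\in\R^E$, write $|x|^2=\sum_e x_e^2$ and $\|x\|_1=\sum_e|x_e|$. Define
\[
\delta:\R^V\to\R^E,\qquad (\delta f)_e=f(\text{head of } e)-f(\text{tail of } e),
\]
and let $\partial$ be its adjoint. Thus $(\partial x)(v)$ is a signed sum of the $x_e$ over the edges at $v$. Let $\pi$ denote orthogonal projection onto $U=\delta(\R^V)$. The \emph{cut lattice} and its dual are
\[
\Lambda=\delta(\Z^V)\subset\Z^E,\qquad
\Lambda^*=\{x\in U : x\cdot\Lambda\subset\Z\}=\{x\in U:\partial x\in\Z^V\}.
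\]
Note that $\pi(\Z^E)\subset\Lambda^*$. For $S\subset V$ we write $\delta S$ for $\delta(\mathbf 1_S)$, and we write $\delta v$ when $S=\{v\}$.

The vectors $\delta v$, with one vertex omitted, form a basis of $\Lambda$. Their Gram matrix is, up to sign, the Goeritz matrix of the diagram \cite[Chapter 9]{Lick}. Its determinant is $\det(K)$, an odd number which counts the spanning trees of $\Gamma$. In particular $\det(K)\ge3$ when $K$ is non-trivial. Changing the crossing $e$ negates its contribution to the Goeritz matrix, and so replaces the form $y\cdot y'$ on $\Lambda$ by
\begin{equation}\label{e: change}
y\cdot y'-2y_ey'_e .
\end{equation}

\begin{lem}\label{l: odd}
Suppose that a word in $\sigma_1^{-1}$ and $\sigma_2$ uses each letter at least twice and closes to a knot. Then the closed braid diagram is reduced, and each of its checkerboard graphs has a vertex of odd degree.
\end{lem}

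\begin{proof}
Write the word cyclically as $\sigma_1^{-a_1}\sigma_2\,\sigma_1^{-a_2}\sigma_2\cdots\sigma_1^{-a_b}\sigma_2$ with all $a_i\ge0$. One graph consists of a cycle $v_1,\dots,v_b$ and a hub joined to $v_i$ by $a_i$ edges. Since $b\ge2$ and $\sum a_i\ge2$, it has no loops or bridges. If every degree $\deg v_i=a_i+2$ were even, then the permutation of the braid would be a power of $(2\;3)$, and the closure would not be a knot. For the other graph, exchange the roles of the letters.
\end{proof}

\section{Correction terms and rational genus.}\label{s: HF}

\subsection{Results from the literature.}
Keep the notation of Subsection \ref{ss: cut}. Let $r$ be the rank of $\Lambda$, and put
\[
\Char(\Lambda)=\{\xi\in\Lambda^*:\xi\cdot y\equiv|y|^2 \!\!\pmod 2\ \text{ for all } y\in\Lambda\}.
\]
With one of its orientations, which we denote $Y_\Gamma$, the manifold $\Sigma(K)$ bounds a simply connected 4-manifold with intersection lattice $-\Lambda$ \cite{GLi,OSdouble}. Reflecting $K$ exchanges the roles of the two colors, so the two checkerboard graphs give opposite orientations. In the usual way, the 4-manifold provides identifications
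\[
H_1(Y_\Gamma)\cong H^2(Y_\Gamma)\cong\Lambda^*/\Lambda,\qquad \Spc(Y_\Gamma)\cong\Char(\Lambda)/2\Lambda .
\]
The class $[x]$ acts by $[\xi]\mapsto[\xi+2x]$. Its self-linking number is $|x|^2 \bmod 1$, for a choice of sign convention for linking forms which we fix once and for all.

Let $d(Y,\ft)$ denote the Heegaard Floer correction term. The next three theorems are all we need to know about correction terms and L-spaces.

\begin{thm}[{Ozsv\'ath--Szab\'o \cite[Proposition 3.3 and Theorem 3.4]{OSdouble}}]\label{t: OS}
The manifold $\Sigma(K)$ is an L-space, with either orientation, and
\[
d(Y_\Gamma,[\xi])=\max_{\xi'\in\,\xi+2\Lambda}\frac{r-|\xi'|^2}{4}\qquad\text{for all }\xi\in\Char(\Lambda).
\]
\end{thm}

\begin{thm}[Ozsv\'ath--Szab\'o \cite{OSlens,OSrational}]\label{t: slope}
If $\kappa\subset S^3$ is a knot of genus $g$, and $S^3_{p/q}(\kappa)$ is an L-space for some $p/q>0$, then $2g-1\le p/q$.
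\end{thm}

A \emph{rational Seifert surface} for an oriented knot $\gamma$ is a connected oriented surface, properly embedded in the exterior of $\gamma$, whose boundary consists of parallel curves oriented coherently with $\gamma$.

\begin{thm}[{Ni--Wu \cite[Theorem 1.1]{NW}}]\label{t: NW}
Let $\gamma$ be a knot in an oriented rational homology sphere $Y$, with meridian $m$ and rational Seifert surface $F$. Then for every $\ft\in\Spc(Y)$,
\[
d(Y,\ft+\PD[\gamma])-d(Y,\ft)\le 1+\frac{-\chi(F)}{|\partial F\cdot m|}.
\]
\end{thm}

\subsection{A bound on the $\ell^1$ norm.}

\begin{lem}\label{l: lower}
For each $x\in\Lambda^*$ there exists $\xi\in\Char(\Lambda)$ such that
\[
d(Y_\Gamma,[\xi+2x])-d(Y_\Gamma,[\xi])\ge\|x\|_1-|x|^2 .
\]
\end{lem}

\begin{proof}
Choose $s\in\{\pm1\}^E$ with $s\cdot x=-\|x\|_1$, and put $\xi=\pi(s)$. For $y\in\Lambda$ we have $\xi\cdot y=s\cdot y\equiv|y|^2\pmod 2$ and
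\[
|\xi+2y|^2-|\xi|^2=4\sum_e y_e(y_e+s_e)\ge0 .
\]
So $\xi$ is characteristic, and it attains the maximum in Theorem \ref{t: OS}. The difference of correction terms is therefore at least
\[
\tfrac14\bigl(|\xi|^2-|\xi+2x|^2\bigr)=-s\cdot x-|x|^2=\|x\|_1-|x|^2. \qedhere
\]
\end{proof}

\begin{prop}\label{p: coset}
Fix a reduced alternating diagram of a knot $K$ with $u(K)=1$. Write $D=\det(K)=2k+1$ and $\rho=k/D$. For one of the two checkerboard graphs, the group $\Lambda^*/\Lambda$ has a generator, every representative $x$ of which satisfies
\begin{equation}\label{e: coset}
|x|^2\equiv\rho\pmod 1\qquad\text{and}\qquad \|x\|_1-|x|^2\le1+\rho .
\end{equation}
\end{prop}

\begin{proof}
By the Montesinos trick \cite{Monty}, $\Sigma(K)$ is homeomorphic to $S^3_{D/2}(\kappa)$ for some knot $\kappa\subset S^3$, where we disregard orientation. Let $F$ be a Seifert surface for $\kappa$ of least genus. Theorems \ref{t: OS} and \ref{t: slope} give $-\chi(F)\le D/2$, and hence $-\chi(F)\le k$.

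Let $\mu$ be the meridian of $\kappa$, let $\lambda=\partial F$, and let $\gamma\subset\Sigma(K)$ be the core of the surgery. The meridian of $\gamma$ is $m=D\mu+2\lambda$. The curve $\ell=k\mu+\lambda$ meets $m$ once, so it is a parallel copy of $\gamma$. We have
\[
\mu=m-2\ell\qquad\text{and}\qquad \lambda=D\ell-km .
\]
Since $\mu$ generates $H_1(\Sigma(K))$, the first equation shows that $[\gamma]$ does too. The second shows that $F$ is a rational Seifert surface for $\gamma$, with $|\partial F\cdot m|=D$ and $|\partial F\cdot\ell|=k$. Thus $[\gamma]$ has self-linking number $\pm k/D \bmod 1$.

Reversing orientation negates the linking form, so we may choose $\Gamma$ such that this number is $\rho$ in $Y_\Gamma$. Any $x\in\Lambda^*$ representing $[\gamma]$ then satisfies the congruence. By Lemma \ref{l: lower} and Theorem \ref{t: NW}, it also satisfies $\|x\|_1-|x|^2\le1-\chi(F)/D\le1+\rho$.
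\end{proof}

\section{Locating the crossing.}\label{s: criterion}

\subsection{Shortest representatives.}
The lower bound that complements (\ref{e: coset}) is a statement about graphs alone.

\begin{lem}\label{l: short}
Let $\Gamma$ be a connected graph without loops or bridges which has a vertex of odd degree. If $x\in\Lambda^*$ is a shortest vector in its coset, and this coset generates $\Lambda^*/\Lambda$, then $2|x|^2<\|x\|_1$.
\end{lem}

\begin{proof}
For every $S\subset V$, the minimality of $x$ gives
\[
\Phi(S):=|x-\delta S|^2-|x|^2=|\delta S|^2-2\,x\cdot\delta S\ge0 .
\]
Write $x=\delta f$ and $S_t=\{v:f(v)>t\}$. The coordinate $(\delta S_t)_e$ equals the sign of $x_e$ for $t$ in an interval of length $|x_e|$, and it vanishes for all other $t$. Therefore
\[
\|x\|_1-2|x|^2=\int_{\R}\Phi(S_t)\,dt\ge0 .
\]
It remains to exclude equality.

We first check that $f$ takes different values at the two ends of each edge $e$. Regard $e$ as a unit vector in $\R^E$, and consider $\pi(e)\in\Lambda^*$. Its $e$-coordinate is $|\pi(e)|^2$. This is positive because $e$ is not a loop. It is less than $1$ because $e$ is not a bridge, and so does not lie in $U$. Thus some vector of $\Lambda^*=\Z x+\Lambda$ has a non-integral $e$-coordinate, which forces $x_e\ne0$.

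Now suppose that the integral vanishes. The integrand is a non-negative, right-continuous step function, so $\Phi(S_t)=0$ for all $t$. Let $v$ have odd degree, and put $S=\{f>f(v)\}$ and $T=\{f\ge f(v)\}$. Both sets have the form $S_t$, so $\Phi(S)=\Phi(T)=0$. For any set $R\not\ni v$,
\[
\Phi(R\cup\{v\})-\Phi(R)=\deg v-2\,\#\{\text{edges from $v$ to $R$}\}-2\,x\cdot\delta v .
\]
This is an odd integer. It is the same for $R=S$ as for $R=T\setminus\{v\}$, because $v$ has no neighbor in $T\setminus S$. Hence $\Phi(S\cup\{v\})=-\Phi(T\setminus\{v\})\ne0$, contrary to $\Phi\ge0$.
\end{proof}

\subsection{The criterion.}

\begin{thm}\label{t: criterion}
Suppose that $u(K)=1$, and that $K$ has a reduced alternating diagram in which each checkerboard graph has a vertex of odd degree. Then changing some crossing of this diagram produces a knot of determinant one.
\end{thm}

\begin{proof}
Take the graph and the generator given by Proposition \ref{p: coset}, and let $x$ be a shortest representative of that generator. Recall that $0<\rho<1/2$. By Lemma \ref{l: short} and (\ref{e: coset}),
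\[
|x|^2<\|x\|_1-|x|^2\le1+\rho .
\]
Since $|x|^2\equiv\rho\pmod 1$, it follows that
\[
|x|^2=\rho\qquad\text{and}\qquad\|x\|_1\le1+2\rho<2 .
\]

The entries of $\partial x$ are integers with sum zero. They do not all vanish, because $x\ne0$ and $\partial$ is injective on $U$. Their absolute values sum to at most $2\|x\|_1<4$. Hence $\partial x=\mathbf 1_{v}-\mathbf 1_{w}$ for two distinct vertices $v$ and $w$. The edges at $v$ contribute at least $1$ to $\|x\|_1$, and so do the edges at $w$. As $\|x\|_1<2$, some edge $e$ joins $v$ to $w$.

For $y=\delta h\in U$ we now have $x\cdot y=h(v)-h(w)=\pm y_e$. By (\ref{e: change}), changing the crossing $e$ gives the Goeritz form $y\cdot(I-2xx^T)y'$. The operator $I-2xx^T$ on $U$ has determinant $1-2|x|^2$, so the new knot has determinant $D(1-2\rho)=D-2k=1$.
\end{proof}

\subsection{Examples.}
For comparison, here are the two knots treated in \cite[Section 4.4]{Greene}.

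The closure of $\sigma_1^{-4}\sigma_2\sigma_1^{-1}\sigma_2^2$ is $8_7$, with $\rho=11/23$. Its graph is a triangle $v_1v_2v_3$ with a hub joined four times to $v_1$ and once to $v_2$. Let $f$ take the values $0,\frac3{23},\frac{11}{23},\frac7{23}$ at the hub, $v_1$, $v_2$, $v_3$. Then $x=\delta f$ is the unit current between $v_2$ and the hub, with $|x|^2=11/23$ and $\|x\|_1=39/23<2$. The edge from $v_2$ to the hub is an unknotting crossing.

The closure of $\sigma_1^{-3}\sigma_2^2\sigma_1^{-2}\sigma_2^3$ is $10_{79}$, with $\rho=30/61$. Each of its graphs is a pentagon $v_1\cdots v_5$ with a hub joined three times to $v_1$ and twice to $v_3$. The unit current $x$ between $v_1$ and $v_3$ has $|x|^2=30/61$. Since $61$ is prime, only the classes $\pm[x]$ satisfy the congruence in (\ref{e: coset}). However, $\|x\|_1=132/61>2$, so the inequality fails and $u(10_{79})\ne1$.

\section{Alternating 3-braid closures.}\label{s: proof}

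\begin{proof}[Proof of Theorem \ref{t: main}]
Let $K$ be the closure of a word with $a$ letters $\sigma_1^{-1}$ and $b$ letters $\sigma_2$. Its signature is $a-b$ \cite{Erle}, and $|\sigma(K)|\le2u(K)$ \cite{Msig}. Hence the exponent sum $b-a$ is at most $2$ in absolute value.

We first find an unknotting crossing in the closed braid diagram. If $a=1$ or $b=1$, then, as $K$ is a non-trivial knot, the word is cyclically $\sigma_1^{-1}\sigma_2^3$ or $\sigma_1^{-3}\sigma_2$. Any one of the three like crossings will do. Otherwise, Lemma \ref{l: odd} and Theorem \ref{t: criterion} provide a crossing whose change gives a knot of determinant one. That knot is the closure of a 3-braid with exponent sum at most $4$ in absolute value, so it is trivial by Lemma \ref{l: det one}.

Now consider any other alternating diagram of $K$. Since $u(K)=1$, the knot is prime \cite{Sch}. By the flyping theorem \cite{MT}, the two diagrams are related by flypes once their nugatory crossings have been untwisted. A nugatory crossing is never an unknotting crossing of $K$. Each untwisting or flype matches up the remaining crossings in such a way that changing matched crossings gives the same knot. So the second diagram has an unknotting crossing as well.
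\end{proof}

\begin{rem}\label{r: index}
The theorem also holds for every alternating knot of braid index at most three. By \cite[Section 4]{Stoim}, such a knot is either the closure of an alternating 3-braid or special alternating. In the second case $|\sigma(K)|=2g(K)$ \cite{Msig}, so $u(K)=1$ forces genus one. The 3-braid knots of genus one are $3_1$, $4_1$ and $5_2$ \cite{Xu}. Each is a twist knot, which is unknotted at the clasp of its standard alternating diagram, and the last paragraph of the proof applies unchanged.
\end{rem}

\section{Conclusion.}\label{s: conc}

The vertex of odd degree is really needed in Lemma \ref{l: short}. On the directed $7$-cycle, which is a checkerboard graph of $T(2,7)$, take $x=\frac17(2,2,2,2,2,-5,-5)$. This is a shortest representative of a generator, and $\|x\|_1=2|x|^2=20/7$. It even satisfies (\ref{e: coset}), although $u(T(2,7))=3$.

Apart from this parity condition, Theorem \ref{t: criterion} applies to any reduced alternating diagram. The braid is essential only in Lemma \ref{l: det one}, where the unknot is recognized. For this reason we have not reproved McCoy's theorem on general alternating knots.

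\begin{q}
Can one show, without changemaker lattices, that the crossing found in Theorem \ref{t: criterion} is always an unknotting crossing?
\end{q}

\begin{thebibliography}{99}

\bibitem{Birman} J. S. Birman. \emph{Braids, links, and mapping class groups.} Ann. Math. Studies 82, Princeton Univ. Press (1974).

\bibitem{Erle} D. Erle. Calculation of the signature of a 3-braid link. \emph{Kobe J. Math.} 16 (1999) 161--175.

\bibitem{GLi} C. McA. Gordon and R. Litherland. On the signature of a link. \emph{Invent. Math.} 47 (1978) 53--69.

\bibitem{GLu} C. McA. Gordon and J. Luecke. Knots with unknotting number 1 and essential Conway spheres. \emph{Algebr. Geom. Topol.} 6 (2006) 2051--2116.

\bibitem{Greene} J. Greene. On closed 3-braids with unknotting number one. {\tt arXiv:0902.1573} (2009).

\bibitem{GreeneMut} J. Greene. Lattices, graphs, and Conway mutation. \emph{Invent. Math.} 192 (2013) 717--750.

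\bibitem{Hedden} M. Hedden. On Floer homology and the Berge conjecture on knots admitting lens space surgeries. \emph{Trans. Amer. Math. Soc.} 363 (2011) 949--968.

\bibitem{KM} T. Kanenobu and H. Murakami. Two-bridge knots with unknotting number one. \emph{Proc. Amer. Math. Soc.} 98 (1986) 499--502.

\bibitem{KT} C. Kassel and V. Turaev. \emph{Braid groups.} Graduate Texts in Math. 247, Springer (2008).

\bibitem{Kohn} P. Kohn. Two-bridge links with unlinking number one. \emph{Proc. Amer. Math. Soc.} 113 (1991) 1135--1147.

\bibitem{Lick} W. B. R. Lickorish. \emph{An introduction to knot theory.} Graduate Texts in Math. 175, Springer (1997).

\bibitem{McCoy} D. McCoy. Alternating knots with unknotting number one. \emph{Adv. Math.} 305 (2017) 757--802.

\bibitem{McCoyThesis} D. McCoy. Alternating surgeries. {\tt arXiv:1606.05564} (2016).

\bibitem{MT} W. Menasco and M. Thistlethwaite. The classification of alternating links. \emph{Ann. of Math.} 138 (1993) 113--171.

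\bibitem{Monty} J. M. Montesinos. Surgery on links and double branched covers of $S^3$. In: \emph{Knots, groups, and 3-manifolds}, Ann. Math. Studies 84 (1975) 227--259.

\bibitem{Msig} K. Murasugi. On a certain numerical invariant of link types. \emph{Trans. Amer. Math. Soc.} 117 (1965) 387--422.

\bibitem{M3braid} K. Murasugi. \emph{On closed 3-braids.} Mem. Amer. Math. Soc. 151 (1974).

\bibitem{NW} Y. Ni and Z. Wu. Heegaard Floer correction terms and rational genus bounds. \emph{Adv. Math.} 267 (2014) 360--380.

\bibitem{OSlens} P. Ozsv\'ath and Z. Szab\'o. On knot Floer homology and lens space surgeries. \emph{Topology} 44 (2005) 1281--1300.

\bibitem{OSdouble} P. Ozsv\'ath and Z. Szab\'o. On the Heegaard Floer homology of branched double-covers. \emph{Adv. Math.} 194 (2005) 1--33.

\bibitem{OSunknotting} P. Ozsv\'ath and Z. Szab\'o. Knots with unknotting number one and Heegaard Floer homology. \emph{Topology} 44 (2005) 705--745.

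\bibitem{OSrational} P. Ozsv\'ath and Z. Szab\'o. Knot Floer homology and rational surgeries. \emph{Algebr. Geom. Topol.} 11 (2011) 1--68.

\bibitem{Ras} J. Rasmussen. Lens space surgeries and L-space homology spheres. {\tt arXiv:0710.2531} (2007).

\bibitem{Sch} M. Scharlemann. Unknotting number one knots are prime. \emph{Invent. Math.} 82 (1985) 37--55.

\bibitem{Stoim} A. Stoimenow. The skein polynomial of closed 3-braids. \emph{J. Reine Angew. Math.} 564 (2003) 167--180. Section numbers refer to {\tt arXiv:math/0103041}.

\bibitem{Xu} P. Xu. The genus of closed 3-braids. \emph{J. Knot Theory Ramifications} 1 (1992) 303--326.

\end{thebibliography}

\end{document}
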